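\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lettertheo}{Theorem}
\renewcommand{\thelettertheo}{\Alph{lettertheo}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ot}{\otimes}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\mcm}{mcm}
\DeclareMathOperator{\Sp}{Spine}

\begin{document}

\title[Forest-skein groups with a finite spine]{Forest-skein groups with a finite spine: a short proof of type $F_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

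\begin{abstract}
A theorem of Brothier states that the $F$, $T$, $V$ and braided fraction groups of an Ore forest-skein category with a finite spine are of type $F_\infty$. Its proof rests on Thumann's theorem on operad groups, and thus on connectivity estimates for arc complexes.

We give a short direct proof. The descending links are covered by joins of many nonempty complexes. For $F$, $T$ and $V$ the posets that control this cover have a greatest element. For braids they are highly connected by general position in the configuration space of the plane. We use no arc complex, no induction on the links, and no right-cancellation.
\end{abstract}

\maketitle

\section*{Introduction}

We first recall the finiteness theorem for forest-skein groups and what its known proof requires. We then describe our argument and the earlier work it draws on.

{\bf Forest-skein groups and their finiteness theorem.}
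A forest-skein category $\cF$ consists of coloured binary forests modulo relations between trees. When $\cF$ has a calculus of fractions, Brothier attaches to it four groups $\Frac(\cF^X,1)$, modelled on Thompson's groups $F,T,V$ and on the braided Thompson group $BV$ \cite{Brothier}. The spine of $\cF$ is obtained from the trees with two leaves by repeatedly taking minimal common multiples. We reprove the following result \cite[Theorem 7.4]{Brothier}.

\begin{lettertheo}\label{theo:main}
Let $\cF$ be a forest-skein category that is left-cancellative, satisfies Ore's property, and has a finite spine. Then $\Frac(\cF^X,1)$ is of type $F_\infty$ for each $X\in\{F,T,V,BV\}$.
\end{lettertheo}

{\bf Previous proofs in the literature.}
In \cite{Brothier} the cases $F,V,BV$ are deduced from Thumann's theorem on operad groups \cite{Thumann}. The case $T$ needs a second argument, based on an action on a totally ordered set. The hard part of Thumann's theorem is the connectivity of descending links. He bounds the connectivity of arc complexes in dimensions one, two and three, transfers these bounds to a \emph{core} of the link, and then passes by Morse theory to a \emph{corona} and to the whole link. The proof for $BV$ itself also goes through matching complexes of arcs \cite{BFMWZ}. Witzel's criterion \cite{Witzel} organises such arguments, but takes the connectivity of the links as a hypothesis. We know of no other proof of Theorem~\ref{theo:main}.

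\subsection*{Content of the article}

{\bf The idea.}
A join of $k+2$ nonempty complexes is $k$-connected, whatever these complexes are. Divide the leaves into blocks, at least $k+2$ of which contain two or more leaves. The part of the descending link that respects this division is such a join. The finiteness of the spine lets us restrict attention to forests with a bounded number of carets, and such a forest respects many divisions. It remains to see that these divisions form a $k$-connected poset. This is immediate without braids. With braids it holds because a configuration of points in the plane can be cut by many vertical lines, unless it lies in a locus of high codimension.

This replaces the arc complexes, the core and corona, and the separate treatment of $T$. No result of \cite{Brothier,Thumann,BFMWZ} is used. Note also that cancellative means two-sided in \cite{Thumann}, whereas Theorem~\ref{theo:main} assumes only left-cancellation. Our proof needs no more than that. We do not reprove Thumann's theorem for general operads.

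{\bf Ideas taken from earlier work.}
The reduction to descending links is the method of Brown and of Bestvina and Brady \cite{Brown,BB}, in the categorical form of \cite{Thumann}. Discarding contractible intervals goes back to Stein \cite{Stein}, and Proposition~\ref{prop:spine} is Thumann's characteristic property of the spine. Comparing two posets through a relation is a device of Quillen \cite{Quillen78}. Our fixed pairs of leaves play the role of the ground simplex of Belk and Forrest \cite{BF}.

The braid cosets used below form a subposet of Deligne's complex \cite{Deligne}, which also appears as the splitting poset of Hepworth \cite{Hepworth}. Their use was suggested by the splitting complexes of Galatius, Kupers and Randal-Williams \cite{GKRW}. Sorting configurations into vertical columns is due to Fox and Neuwirth \cite{FoxN}. What we believe to be new is the cover of the descending link by splittings with many even blocks.

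{\bf Plan.}
Section~\ref{sec:tools} contains definitions and the classical facts that we quote. Section~\ref{sec:links} reduces the theorem to descending links and uses the spine. Section~\ref{sec:split} proves that the links are highly connected.

\section{Forest-skein categories and topological tools}\label{sec:tools}

\subsection{Forests, permutations, and braids}

{\bf Forests.}
We keep the conventions of \cite{Brothier}. A \emph{tree} is a finite planar rooted binary tree whose interior vertices, or \emph{carets}, are coloured by a fixed nonempty set. Trees are taken modulo \emph{skein relations}, each of which allows a given subtree to be replaced by another with the same number of leaves. A \emph{forest} is a finite list of trees, drawn with its roots at the bottom. The product $fg$ stacks $g$ on top of $f$, and $f\ot g$ is juxtaposition. Forests form the \emph{forest-skein category} $\cF$, in which the source of a forest is its number of leaves and the target is its number of roots. We write $I$ for the trivial tree, and $f\leq g$ if $g=fh$ for some forest $h$.

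Throughout, $\cF$ is an \emph{Ore category}: $fg=fh$ implies $g=h$, and two forests with the same number of roots have a common upper bound.

\begin{definition}
For trees $t,u$ let $\mcm(t,u)$ be the set of their minimal common upper bounds. Let $\Sp_0$ be the set of trees with two leaves, and let $\Sp_{j+1}$ be the union of the sets $\mcm(t,u)$ over distinct $t,u\in\Sp_j$. The \emph{spine} of $\cF$ is $\Sp:=\bigcup_{j\geq0}\Sp_j$.
\end{definition}

We assume that the spine is finite, and write $d$ for the largest number of carets of a tree in it. Since $\Sp_0$ is finite, there are finitely many forests with a given number of leaves.

{\bf The four versions.}
For $X=F,T,V,BV$ let $X_n$ be, respectively, the trivial group, the cyclic group $\Z/n\Z$, the symmetric group, and the braid group $B_n$ on $n$ strands. An element of the category $\cC:=\cF^X$ is uniquely written $f\sigma$, where $f$ is a forest with $n$ leaves and $\sigma\in X_n$. Products are computed by the rule
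\[
\tau f=f^\tau\tau^f .
\]
Here the trees of $f$ slide down the strands of $\tau$ to give $f^\tau$. The element $\tau^f$ is obtained from $\tau$ by replacing each strand with a cable of parallel strands, one for each leaf of the tree above it. The invertible elements of $\cC$ are those without carets.

Deleting all but one strand of each cable recovers $\tau$ from $\tau^f$. Hence
\begin{equation}\label{eq:free}
\tau g=g\ \Longrightarrow\ \tau=e\qquad(\tau\in X_r,\ g\in\cC).
\end{equation}

{\bf Fractions.}
The normal form $f\sigma$ shows that $\cC$ inherits left-cancellation and Ore's property from $\cF$. So $\cC$ has a groupoid of fractions $\Frac(\cC)$ \cite[Chapter I]{GZ}. Its elements have the form $gh^{-1}$ with $g,h\in\cC$. Two elements $g,g'$ of $\cC$ have the same image in it if and only if $gh=g'h$ for some $h\in\cC$. The group of Theorem~\ref{theo:main} is the automorphism group $G:=\Frac(\cC,1)$ of the object $1$. By \eqref{eq:free}, each $X_r$ embeds in $\Frac(\cC)$.

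\subsection{Categories as spaces}\label{sec:spaces}

Topological terms applied to a category or poset $A$ refer to the realisation $|A|$ of its nerve, and $(-1)$-connected means nonempty. Natural transformations give homotopies, and filtered categories are contractible \cite[\S1]{Quillen73}.

{\bf Reduction.}
Suppose that no object of $A$ has a nontrivial automorphism. Identifying isomorphic objects along their unique isomorphisms gives an equivalent category, the \emph{reduction} of $A$. A group acting on $A$ acts on its reduction.

{\bf Heights.}
Suppose that the objects of $A$ have heights in $\{0,1,2,\dots\}$ and that every non-identity arrow increases the height. Then the vertices of each cell of $|A|$ are distinct. So $|A|$ is a regular CW complex, and is homeomorphic to the realisation of its poset of cells. The \emph{descending link} of an object $v$ is the category of non-identity arrows into $v$, with commutative triangles as morphisms.

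Sorting cells by their last vertex shows that $|A_{\leq n}|$ is obtained from $|A_{<n}|$ by attaching, along its base, a cone over the descending link of each object of height $n$. Thus the pair $(|A_{\leq n}|,|A_{<n}|)$ is $k$-connected if these links are $(k-1)$-connected. When arrows decrease the height, the same holds using arrows out of $v$.

{\bf Joins.}
Let $A^+$ be $A$ with a new terminal object, so that $|A^+|$ is the cone over $|A|$. Removing the terminal object of $A^+\times B^+$ leaves a category with realisation $(|A^+|\times|B|)\cup(|A|\times|B^+|)$, which is the join $|A|*|B|$. Iterating gives the following.

\begin{observation}\label{obs:join}
The product $A_0^+\times\dots\times A_p^+$ without its terminal object realises the join $|A_0|*\dots*|A_p|$. It is $k$-connected if at least $k+2$ of the $A_i$ are nonempty.
\end{observation}

\subsection{Classical results}

Besides transversality, we quote the following facts.
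\begin{enumerate}
\item[(C1)] \emph{Brown's criterion} \cite[Corollary 3.3]{Brown}. Let a group act on a contractible CW complex, permuting the cells, with cell stabilisers of type $F_\infty$. Let $(E_n)$ be a filtration by invariant subcomplexes, each with finitely many orbits of cells. If the connectivity of $(E_n,E_{n-1})$ tends to infinity, then the group is of type $F_\infty$.
\item[(C2)] \emph{Fibre theorem} \cite[Proposition 7.6]{Quillen78}, \cite[Theorem 2]{Bjorner}. Let $k\geq0$ and let $\phi:Z\to P$ be a map of posets such that every $\phi^{-1}(P_{\geq s})$ is $k$-connected. Then $\phi$ induces bijections on $\pi_j$ for $0\leq j\leq k$.
\item[(C3)] \emph{McCord's theorem} \cite[Theorems 2 and 6]{McCord}. Let $\phi$ be a function from a space $U$ to a poset $P$ such that every $\phi^{-1}(P_{\geq s})$ is open and contractible. Then $U$ and $|P|$ are weakly homotopy equivalent.
\item[(C4)] \emph{Products of intervals} \cite[Theorem 5.1]{Walker}. Consider $q\geq1$ finite posets, each with distinct least and greatest elements. Removing these two elements gives the \emph{proper part}. The proper part of the product is homeomorphic to the $(q-1)$-fold suspension of the join of the proper parts.
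\item[(C5)] \emph{Configurations} \cite{FadellN,FoxN}. The manifold $M_r$ of $r$-element subsets of $\R^2$ is aspherical, with fundamental group $B_r$. It has the homotopy type of a finite complex, so $B_r$ is of type $F_\infty$.
\end{enumerate}

\section{Descending links and the spine}\label{sec:links}

This section follows the usual scheme and treats the four versions together.

\subsection{A complex for the group}

Consider the category whose objects are the elements of $\cC$ with $n$ leaves, with an arrow $h:g\to g'$ for each $h\in\cC$ such that $g=hg'$. Two objects are isomorphic when they differ by left multiplication by an element of some $X_r$. By \eqref{eq:free} there are no nontrivial automorphisms, and we write $L_n^+$ for the reduction. The class of invertible elements is a terminal object. Let $L_n$ be the full subcategory on the other objects. It is nonempty for $n\geq2$.

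\begin{proposition}\label{prop:Brown}
If the connectivity of $L_n$ tends to infinity with $n$, then $G$ is of type $F_\infty$.
\end{proposition}

\begin{proof}
Take as objects the elements $x\in\Frac(\cC)$ with target $1$, with an arrow $x\to xg$ for each composable $g\in\cC$. This category is filtered. Indeed, writing $x^{-1}y=gh^{-1}$ gives $xg=yh$, and parallel arrows $g,g'$ satisfy $gh=g'h$ for some $h$. It has no nontrivial automorphisms, since each $X_r$ embeds in $\Frac(\cC)$. Its reduction $E$ is therefore contractible, and $G$ acts on $E$ by left multiplication.

Let the height of $x$ be its source. The group $G$ is transitive on the vertices of height $r$, with stabilisers $xX_rx^{-1}\simeq X_r$. The arrows of $E$ leaving such a vertex correspond to the forests with $r$ roots. So only finitely many cells of $|E_{\leq n}|$ start at a given vertex. Hence $|E_{\leq n}|$ has finitely many orbits of cells. Moreover, each cell stabiliser has finite index in a copy of some $X_r$, and is thus of type $F_\infty$.

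If $x$ has height $n$, the arrows into $x$ are the $g:xg^{-1}\to x$, where $g\in\cC$ has $n$ leaves. So the descending link of $x$ is $L_n$, and (C1) applies.
\end{proof}

\subsection{Forests with few carets suffice}

\begin{proposition}\label{prop:spine}
For every nontrivial tree $t$, the set $\{u\in\Sp:\ u\leq t\}$ has a greatest element $\bar t$.
\end{proposition}

\begin{proof}
Put $A_j:=\{u\in\Sp_j:\ u\leq t\}$, so that $A_0\neq\emptyset$. A common upper bound of two distinct trees has more carets than one of them. Hence the trees of $\Sp_j$ have more than $j$ carets, and $A_j$ is empty for large $j$.

If $|A_j|\leq1$, then $A_{j+1}$ is empty. If $|A_j|\geq2$, then every element of $A_j$ lies below an element of $A_{j+1}$, because two trees below $t$ have a minimal common upper bound below $t$. So the last nonempty $A_j$ consists of one tree, and this tree lies above all the earlier sets.
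\end{proof}

{\bf Notation.}
From now on we fix $k\geq0$ and put
\[
c:=(k+1)d,\qquad m:=k+2.
\]
Let $K_n\subset L_n$ be the full subcategory of objects with at most $c$ carets.

\begin{proposition}\label{prop:few}
The pair $(|L_n|,|K_n|)$ is $k$-connected for all $n\geq2$.
\end{proposition}

\begin{proof}
Use the number of carets as a height on $L_n$. Non-identity arrows decrease it. It suffices to show that an object $f\sigma$ with more than $c$ carets has a $(k-1)$-connected descending link.

Write $f=t_1\ot\dots\ot t_r$. In a factorisation $f\sigma=hg'$ we may move the $X$-part of $h$ into $g'$. Then $h$ is a forest with $h\leq f$, and it determines $g'$ by left-cancellation. So the link is the proper part of the interval
\[
[I^{\ot r},f]=[I,t_1]\times\dots\times[I,t_r].
\]
Let $q$ be the number of nontrivial $t_i$. By (C4), the link is the $(q-1)$-fold suspension of the join of their open intervals $(I,t_i)$.

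If all these trees are in the spine, then $qd>c$. Thus $q-1\geq k+1$ and the suspension is $(k-1)$-connected. Otherwise one of them, say $t$, satisfies $\bar t<t$. The map $u\mapsto\bar u$ preserves the order on $(I,t)$, and $u\geq\bar u\leq\bar t$. So $(I,t)$ is contractible, and hence so is the link.
\end{proof}

\section{Splittings}\label{sec:split}

Fix $n\geq4(c+m)$. We prove that $L_n$ is $k$-connected.

\subsection{A covering criterion}

\begin{proposition}\label{prop:cover}
Let $P$ be a poset and let $(L(s):\ s\in P)$ be full subcategories of $L_n$. Put $P(g):=\{s\in P:\ g\in L(s)\}$. Assume that:
\begin{enumerate}
\item if $g\in L(s)$, $g\to g'$ is an arrow of $L_n$, and $s'\leq s$, then $g'\in L(s')$;
\item every $L(s)$ is $k$-connected;
\item the poset $P$, and the posets $P(g)$ for $g\in K_n$, are $k$-connected.
\end{enumerate}
Then $L_n$ is $k$-connected.
\end{proposition}

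\begin{proof}
By (1), a cell $\delta$ of $|L_n|$ with first vertex $g_\delta$ lies in $|L(s)|$ if and only if $s\in P(g_\delta)$. Let $Z$ be the set of such pairs $(\delta,s)$, with the product order. Let $Z'\subset Z$ consist of the pairs with $\delta\subset|K_n|$.

Under the projection $Z\to P$, the preimage of $P_{\geq s}$ deforms onto the poset of cells of $|L(s)|$ through $(\delta,s')\geq(\delta,s)$. So $Z$ is $k$-connected, by (C2).

Now project $Z'$ to the poset of cells of $|K_n|$. The preimage of the set of cells $\delta'\geq\delta$ deforms onto $P(g_\delta)$ through $(\delta',s)\geq(\delta,s)$. By (C2) and Proposition~\ref{prop:few}, the map $|Z'|\to|K_n|\to|L_n|$ is onto on $\pi_j$ for $j\leq k$. This map factors through the $k$-connected space $|Z|$, so $L_n$ is $k$-connected.
\end{proof}

\subsection{The $F$, $T$, and $V$-cases}\label{sec:FTV}

Given $f\sigma$, label each leaf of $f$ by the top end of its strand in $\sigma$. An object of $L_n^+$ is then a set of labelled trees whose labels partition $\{1,\dots,n\}$. The labels of each tree, read from left to right, are consecutive for $X=F$, consecutive modulo $n$ for $X=T$, and arbitrary for $X=V$. An arrow out of this object is a choice of a rooted subtree of each tree. Its target is what remains when these subtrees are removed.

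Call \emph{pairs} the subsets $\{2i-1,2i\}$ of $\{1,\dots,n\}$. There are at least $2c+2m$ of them. Let $P$ be the poset of sets of at least $m$ pairs, ordered by inclusion. Let $L(s)\subset L_n$ consist of the objects for which each pair in $s$ is a union of label sets of trees. We check the three conditions of Proposition~\ref{prop:cover}.
\begin{enumerate}
\item Arrows refine the partition of the labels.
\item The category $L(s)^+$ is a product, with one factor for each pair in $s$ and one for the remaining labels. Each factor has the form $A^+$, its terminal object being a set of trivial trees. For a pair, $A$ contains a tree with two leaves. So $L(s)$ is $k$-connected by Observation~\ref{obs:join}.
\item If $g\in K_n$, then at most $2c$ labels lie on nontrivial trees of $g$. So at least $m$ pairs are unions of label sets of $g$. The set of all such pairs is the greatest element of $P(g)$. The poset $P$ also has a greatest element. All these posets are thus contractible.
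\end{enumerate}
Hence $L_n$ is $k$-connected for $X=F,T,V$.

\subsection{The $BV$-case}\label{sec:BV}

{\bf Cuts.}
A set $\lambda\subset\{1,\dots,n-1\}$ of $p$ \emph{cuts} divides $\{1,\dots,n\}$ into intervals of lengths $n_0,\dots,n_p$, the cut $j$ lying between $j$ and $j+1$. Let $B_\lambda=B_{n_0}\ot\dots\ot B_{n_p}$ be the corresponding subgroup of $B_n$. Deleting strands shows that juxtaposition is injective, so $B_\lambda\simeq\prod_iB_{n_i}$. Note that
\begin{equation}\label{eq:cosets}
B_{\lambda'}\sigma'\subset B_\lambda\sigma\iff\sigma'\in B_\lambda\sigma\ \text{ and }\ \lambda\subset\lambda'.
\end{equation}

For a forest $f$ with $r$ roots, let $f(j)$ be the number of leaves of its first $j$ trees. We say that $f$ is \emph{cut along} $\lambda$ if $\lambda=f(\mu)$ for some $\mu\subset\{1,\dots,r-1\}$. Cabling and deleting strands both take juxtaposed braids to juxtaposed braids. Hence, for $\tau\in B_r$,
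\begin{equation}\label{eq:cable}
\tau\in B_\mu\iff\tau^f\in B_{f(\mu)},\quad\text{and in that case }f^\tau(\mu)=f(\mu).
\end{equation}

\begin{definition}
Let $P$ be the poset of cosets $B_\lambda\sigma\subset B_n$ such that $|\lambda|\geq m$ and all elements of $\lambda$ are even, ordered by reverse inclusion. An element $g\in\cC$ with $n$ leaves \emph{splits along} $s=B_\lambda\sigma$ if it is isomorphic to some $f\beta$ with $f$ cut along $\lambda$ and $\beta\in s$. Let $L(s)\subset L_n$ consist of the objects that split along $s$.
\end{definition}

Right multiplication by $B_n$ acts on $L_n$ and on $P$, and preserves this relation.

\begin{proposition}\label{prop:BV-join}
Conditions (1) and (2) of Proposition~\ref{prop:cover} hold.
\end{proposition}

\begin{proof}
By \eqref{eq:cosets}, $s'\leq s$ implies $L(s)\subset L(s')$. Every arrow out of $f\beta$ is represented by a factorisation $f=hf'$ into forests, and has target $f'\beta$. If $f$ is cut along $\lambda$, then so is $f'$. This proves (1).

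For (2) we may assume $s=B_\lambda$. The functor
\[
\ot:L_{n_0}^+\times\dots\times L_{n_p}^+\to L(s)^+
\]
is onto on objects by definition. It is faithful because juxtaposition is injective. To see that it is full, suppose that $\bigotimes_ig_i=h\bigotimes_ig'_i$, where $g_i$ and $g_i'$ have $n_i$ leaves. Write the two tensor products as $f\beta$ and $f'\beta'$, and write $h=u\tau$ and $\lambda=f'(\mu)$. Then
\[
f=uf'^{\,\tau}\quad\text{and}\quad\tau^{f'}=\beta\beta'^{-1}\in B_\lambda.
\]
By \eqref{eq:cable}, $\tau\in B_\mu$ and $f'^{\,\tau}(\mu)=\lambda$. Since $f$ is cut along $\lambda$, the forest $u$ is cut along $\mu$. So $h=\bigotimes_ih_i$ with $g_i=h_ig_i'$, and the functor is an equivalence.

The cuts are even, so $n_0,\dots,n_{p-1}\geq2$. Thus at least $m$ of the $L_{n_i}$ are nonempty, and Observation~\ref{obs:join} gives (2).
\end{proof}

\begin{proposition}\label{prop:BV-position}
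Condition (3) of Proposition~\ref{prop:cover} holds.
\end{proposition}

\begin{proof}
Let $f$ be a forest with $n$ leaves, $r$ roots, and $n-r\leq c$ carets. Let $P(f)$ be the poset of those $s\in P$ along which $f$ splits. We allow the trivial forest, for which $P(f)=P$. Using the action of $B_n$, it suffices to show that $P(f)$ is $k$-connected.

\medskip
{\bf Claim 1: $P(f)$ is isomorphic to the poset $Q$ of cosets $B_\mu\tau\subset B_r$ such that $|\mu|\geq m$ and all elements of $f^\tau(\mu)$ are even.}

The elements isomorphic to $f$ are the $f^\tau\tau^f$ with $\tau\in B_r$. So $P(f)$ consists of the cosets $B_{f^\tau(\mu)}\tau^f$, with $\mu$ and $\tau$ as in the claim. Take a second pair $(\mu',\tau')$ and write $\tau'=\rho\tau$, so that $\tau'^f=\rho^{f^\tau}\tau^f$. Applying \eqref{eq:cable} to $\rho$ and $f^\tau$ gives
\[
\tau'\in B_\mu\tau\iff\tau'^f\in B_{f^\tau(\mu)}\tau^f.
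\]
In that case $f^{\tau'}(\mu)=f^\tau(\mu)$, so $\mu\subset\mu'$ is equivalent to $f^\tau(\mu)\subset f^{\tau'}(\mu')$. By \eqref{eq:cosets}, the map $B_\mu\tau\mapsto B_{f^\tau(\mu)}\tau^f$ is well defined and is an isomorphism for reverse inclusion.

\medskip
We now pass to configurations. Let $\widetilde M$ be the universal cover of $M_r$, based at $\{(1,0),\dots,(r,0)\}$. It is a contractible manifold by (C5). The points of a configuration $z\in\widetilde M$ are labelled by their starting positions. Give the point labelled $i$ a \emph{weight}, equal to the number of leaves of the $i$th tree of $f$.

Let $x_1\leq\dots\leq x_r$ be the abscissae of $z$ in increasing order. Call $j$ a \emph{gap} of $z$ if $x_j<x_{j+1}$. Call it an \emph{even gap} if, moreover, the $j$ points to its left have even total weight. Let $U\subset\widetilde M$ be the open set of configurations with at least $m$ even gaps.

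\medskip
{\bf Claim 2: $|Q|$ is weakly homotopy equivalent to $U$.}

Let $M_\mu\subset M_r$ be the open set where every $j\in\mu$ is a gap. It consists of tuples of configurations, of sizes $r_0,\dots,r_p$ prescribed by $\mu$, with positive horizontal distances from each one to the next. Translate the configurations horizontally so as to replace these distances by their logarithms. This identifies $M_\mu$ with $\prod_iM_{r_i}$. So $M_\mu$ is aspherical, and its fundamental group maps isomorphically onto $B_\mu\subset B_r$.

The components of the preimage of $M_\mu$ in $\widetilde M$ are therefore contractible, and are indexed by the cosets $B_\mu\tau$. Explicitly, $U(B_\mu\tau)$ is the component containing the endpoint of the braid $\tau$, read as a path from top to bottom. An inclusion of cosets gives an inclusion of components. On $U(B_\mu\tau)$, the total weight to the left of a gap $j\in\mu$ is constant and equals $f^\tau(j)$.

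For $z\in U$, let $\mu$ be the set of all its even gaps. Let $\phi(z)\in Q$ be the coset of $B_\mu$ whose component contains $z$. Then $\phi^{-1}(Q_{\geq s})=U(s)$ for every $s\in Q$, and (C3) proves the claim.

\medskip
{\bf Claim 3: $U$ is $k$-connected.}

Order the points of $z\in\widetilde M$ by abscissa, breaking ties arbitrarily. For $1\leq j<r$, let $w_j$ be the total weight of the first $j$ points. The $w_j$ are distinct and omit only $n-r\leq c$ elements of $\{1,\dots,n-1\}$. Since $n\geq4(c+m)$, at least $2m-1$ of them are even. If $z\notin U$, at most $m-1$ of these indices $j$ are gaps. Then $x_j=x_{j+1}$ for at least $m$ indices, and $z$ has at most $r-m$ distinct abscissae.

The labelled abscissae define a submersion $\widetilde M\to\R^r$. The vectors with at most $r-m$ distinct coordinates form a finite union of linear subspaces of codimension $m$. So $\widetilde M\setminus U$ lies in a finite union of closed submanifolds of codimension $m=k+2$. In particular $U$ is nonempty.

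A sphere in $U$ of dimension at most $k$ bounds a disc in $\widetilde M$. By transversality, an arbitrarily small perturbation moves this disc off the submanifolds, and hence into $U$. Since $U$ is open, the boundary sphere stays in $U$ during the perturbation. So the sphere is null-homotopic in $U$.
\end{proof}

\subsection{The finiteness theorem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $k\geq0$ and $n\geq4\big((k+1)d+k+2\big)$. The hypotheses of Proposition~\ref{prop:cover} hold by Section~\ref{sec:FTV} when $X=F,T,V$, and by Propositions~\ref{prop:BV-join} and~\ref{prop:BV-position} when $X=BV$. So $L_n$ is $k$-connected. By Proposition~\ref{prop:Brown}, the group $\Frac(\cF^X,1)$ is of type $F_\infty$.
\end{proof}

\begin{remark}
The argument proves slightly more. Instead of a finite spine, assume that $\cF$ has finitely many trees with two leaves and that, for each $k$, the interval $(I,t)$ is $k$-connected for all but finitely many trees $t$. For a given $k$, let $d$ bound the number of carets of the trees whose interval is not $(k-1)$-connected. A forest with more than $(k+1)d$ carets has either $k+2$ nontrivial trees or a tree with more than $d$ carets. So Proposition~\ref{prop:few} still follows from (C4). The rest of the proof is unchanged, and the four groups are of type $F_\infty$.
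\end{remark}

\end{document}
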